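\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
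\numberwithin{equation}{section}

\title{Global existence for compressible two-phase flow\\ without capillarity in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two immiscible fluids, at least one of them compressible, in a one-dimensional porous medium with gravity, wells and zero capillary pressure. This compressible Buckley--Leverett system is parabolic in the pressure and hyperbolic in the saturation. We prove that it has global weak solutions for large bounded data, under a condition on the mobilities which is met by the Corey and Brooks--Corey laws. The solutions are limits of the fully implicit phase-by-phase upstream scheme, with no relation between the time step and the mesh size, and the discrete pressure gradient converges strongly. The proof combines an explicit family of entropies with the div--curl lemma.
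\end{abstract}

\section{Introduction}

We study the system
\begin{equation}\label{eq:system}
\begin{cases}
\phi\,\p_t\big(\rho_i(p)s_i\big)+\p_x\big(\rho_i(p)w_i\big)=\rho_i(p)q_i,\\[2pt]
w_i=-K\lambda_i(s)\big(\p_xp-\rho_i(p)g\big),
\end{cases}
\qquad i=1,2,
\end{equation}
for $t>0$ and $x\in\Omega=(0,1)$, with $w_1=w_2=0$ on $\p\Omega$. The unknown is the state $u=(p,s)$, where $p$ is the common pressure of the two fluids and $s_1=s$, $s_2=1-s$ are their saturations. The densities $\rho_i$, the mobilities $\lambda_i$, the porosity $\phi(x)$, the permeability $K(x)$ and the gravity $g$ are given. The sources
\[
q_i=W(x)\big(b_i\,(p_w(x)-p)_+-s_i\,(p-p_w(x))_+\big)
\]
describe wells kept at the pressure $p_w$, which inject the fluids in the proportions $b_1,b_2$. The case $W=0$ is allowed. We write
\[
m_i(u)=\rho_i(p)s_i,\qquad \Lambda=\lambda_1+\lambda_2 .
\]

System~\eqref{eq:system} is the compressible form of the model of Buckley and Leverett~\cite{BL}. It is a basic model of reservoir simulation, where capillary forces are often neglected at the field scale~\cite{AS,CJ,TB}.

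Both fluxes involve a single gradient, so the diffusion matrix has rank one. The natural energy is
\begin{equation}\label{eq:E}
E(u)=G_1(p)m_1(u)+G_2(p)m_2(u)-p,\qquad G_i(p)=\int_0^p\frac{\mathrm dr}{\rho_i(r)} .
\end{equation}
For $g=W=0$, smooth solutions obey
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\phi E(u)\dd x+\int_\Omega K\Lambda(s)|\p_xp|^2\dd x=0 .
\]
This bounds $\p_xp$ in $L^2$ but says nothing about the saturation, which forms shocks. The flux $\lambda_i(s)\p_xp$ is therefore a product of two quantities for which only weak compactness is at hand.

\subsection{Previous results on two-phase flow and on rank-one diffusion}

The existence theory for compressible two-phase flow relies on a strictly monotone capillary pressure, which makes the saturation equation degenerate parabolic. We refer to Galusinski and Saad~\cite{GS}, Khalil and Saad~\cite{KS}, and Amaziane, Jurak and Vrba\v ski~\cite{AJV}. In that setting the convergence of phase-by-phase upstream schemes was proved by Eymard, Herbin and Michel~\cite{EHM} for incompressible fluids, and by Saad and Saad~\cite{SS} for compressible ones. The compactness of the saturation in these works is lost when the capillary pressure is zero.

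For incompressible fluids without capillarity, the one-dimensional problem reduces to a scalar conservation law, because the total velocity is determined by the data. The upstream scheme for that law was analysed by Brenier and Jaffr\'e~\cite{BJ}; see also~\cite{EGH}, and \cite{MJ} for changes of rock type. In higher dimension, Chemetov and Neves~\cite{CN} obtained solutions after adding a Brinkman term to Darcy's law. For compressible fluids the reduction to a scalar law fails. To our knowledge, neither the global existence of weak solutions for large data nor the convergence of a scheme was known for~\eqref{eq:system} with nonlinear mobilities.

The closest result comes from population dynamics. Elbar~\cite{Elbar} proved global existence for a cross-diffusion system on the circle which, in our notation, is the case
\[
\rho_1(p)=\rho_2(p)=p,\quad \lambda_1=s,\quad \lambda_2=\mathrm{const}\cdot(1-s),\quad \phi=K=1,\quad g=W=0 .
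\]
He allows vacuum, which we do not. Shortly before, Skrzeczkowski~\cite{Skr} had used compensated compactness for equal mobilities and different drifts. We take our strategy from~\cite{Elbar}. One looks for many balance laws whose production is controlled by $|\p_xp|^2$. A first use of the div--curl lemma gives the conditional mean of the gradient given the composition, and a second use restricts the oscillations of the composition.

The entropies of~\cite{Elbar} are found by separation of variables, and the last step there is a Chebyshev inequality. These arguments use the homogeneity of that system and the convexity of its flux, and \eqref{eq:system} has neither property. Our new ingredients are an explicit family of entropies for general densities and mobilities, and the fact that the upstream scheme dissipates them.

\subsection{The total velocity as a new variable}

Set
\begin{equation}\label{eq:vars}
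\xi=-K\p_xp,\quad \gamma_i=gK\rho_i(p),\quad \delta=\gamma_1-\gamma_2,\quad w_i=\lambda_i(s)(\xi+\gamma_i),\quad v=w_1+w_2 .
\end{equation}
Let $f=\lambda_1/\Lambda$ and $h=\lambda_1\lambda_2/\Lambda$, and for $(v,\delta)\in\R^2$ define
\[
\Xi_{v,\delta}(s)=\frac{v+\delta\lambda_2(s)}{\Lambda(s)},\qquad
F_{v,\delta}(s)=\lambda_1(s)\,\Xi_{v,\delta}(s)=vf(s)+\delta h(s).
\]
Then \eqref{eq:vars} gives
\begin{equation}\label{eq:fractional}
\xi+\gamma_1=\Xi_{v,\delta}(s),\qquad w_1=F_{v,\delta}(s).
\end{equation}
So $s$ is transported with the non-convex flux $F_{v,\delta}$. The total velocity $v$ is only known to lie in $L^2$, and $\p_xv$ contains $\p_tp$, for which we have no bound. Multiplying the saturation equation by a function of $s$ thus produces uncontrolled terms. We avoid them by comparing $s$ with suitable functions of $p$ instead of constants.

\subsection{Young measures and the div--curl lemma}

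Let $\Omega_T=(0,T)\times\Omega$. We use the following standard facts~\cite{Ball,Tartar}. A sequence $z^k$ bounded in $L^2(\Omega_T;\R^d)$ has a subsequence generating a family of probability measures $\nu_{t,x}$ with finite second moments. We write $\av\cdot$ for integration against $\nu_{t,x}$. If $\Psi(t,x,z)$ is a Carath\'eodory function with $|\Psi|\le C(1+|z|)$, then $\Psi(\cdot,z^k)\rightharpoonup\av\Psi$ in $L^2$. A component of $z^k$ converges in measure on a set if and only if its marginal is a Dirac mass a.e.\ on that set.

Let $W^{-1,1}(\Omega_T)$ be the dual of $W^{1,\infty}_0(\Omega_T)$. Bounded sets of measures are precompact in this space, by the Arzel\`a--Ascoli and Schauder theorems. The next lemma is a special case of the theorem of Conti, Dolzmann and M\"uller~\cite{CDM}; the equi-integrability of the product required there follows from its $L^2$ bound.

\begin{lemma}\label{lem:divcurl}
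Let $U^k,V^k$ be bounded in $L^\infty(\Omega_T)$, and let $(U^k,Q^k)\rightharpoonup(U,Q)$ and $(V^k,P^k)\rightharpoonup(V,P)$ in $L^2(\Omega_T)$. If $\p_tU^k+\p_xQ^k$ and $\p_tV^k+\p_xP^k$ are precompact in $W^{-1,1}(\Omega_T)$, then $U^kP^k-V^kQ^k\rightharpoonup UP-VQ$ in $L^1(\Omega_T)$.
\end{lemma}

\subsection{Notations and main results}

The initial datum is $u_0=(p_0,s_0)$, with $p_0\in L^\infty(\Omega)$ and $s_0:\Omega\to[0,1]$ measurable. We make the following assumptions.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\phi,K,W,p_w\in L^\infty(\Omega)$, with $\phi$ and $K$ bounded below by a positive constant and $W\ge0$. Moreover $g\in\R$, $gK\in BV(\Omega)$, and $b_1,b_2\ge0$ are constants with $b_1+b_2=1$.
\item\label{H2} $\lambda_1,\lambda_2:[0,1]\to[0,\infty)$ are Lipschitz, $\lambda_1$ is nondecreasing, $\lambda_2$ is nonincreasing, $\lambda_1(0)=\lambda_2(1)=0$, and $\Lambda>0$.
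\item\label{H3} $\rho_i\in C^1(\R;(0,\infty))$, and $\rho_i$, $1/\rho_i$, $\rho_i'$ are bounded. The function $\rho_2$ is strictly increasing, and $\rho_1$ is strictly increasing or constant. If $\rho_1$ is constant, then $b_1=1$, and $W\not\equiv0$ or $s_0\not\equiv1$.
\item\label{H4} For every $(v,\delta)\in\R^2$, the function $\Xi_{v,\delta}$ is constant on each interval on which $F_{v,\delta}$ is affine.
\end{enumerate}

Bounded densities are customary in this subject~\cite{SS}; Corollary~\ref{cor:nogravity} removes this restriction when $g=0$. Assumption~\ref{H4} is a weak form of genuine nonlinearity. Proposition~\ref{prop:examples} verifies it for the Corey and Brooks--Corey laws and for piecewise affine tables, with or without residual saturations.

\begin{definition}\label{def:weak}
A \emph{global weak solution} is a measurable map $u=(p,s):(0,\infty)\times\Omega\to\R\times[0,1]$ such that $p\in L^2(0,T;H^1(\Omega))$ for all $T$ and, for $i=1,2$ and $\varphi\in C_c^\infty([0,\infty)\times\overline\Omega)$,
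\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int_\Omega\big(\phi\, m_i(u)\,\p_t\varphi+\rho_i(p)w_i\,\p_x\varphi+\rho_i(p)q_i\,\varphi\big)\dd x\dd t+\int_\Omega\phi\, m_i(u_0)\,\varphi(0,\cdot)\dd x=0 .
\end{equation}
\end{definition}

We now describe the scheme. Let $\Delta x=1/N$ with $N\ge2$, let $0<\Delta t\le1$, and put $t^n=n\Delta t$. The cells are $C_j=((j-1)\Delta x,j\Delta x)$, with centres $x_j$. We denote by $\phi_j,W_j,p_{w,j},u_j^0$ the cell averages of the data. At an interior interface $e=j+\frac12$ we write $u_L=u_j$ and $u_R=u_{j+1}$, and $K_e$ is the harmonic mean of $K$ on $(x_j,x_{j+1})$. Set
\[
\xi_e=-K_e\frac{p_R-p_L}{\Delta x},\qquad \gamma_{i,e}=gK_e\frac{\rho_i(p_L)+\rho_i(p_R)}2,\qquad \Phi_{i,e}=\xi_e+\gamma_{i,e},\qquad\delta_e=\gamma_{1,e}-\gamma_{2,e}.
\]
The upstream state $(p_e^{(i)},s_e^{(i)})$ of phase $i$ is $u_L$ if $\Phi_{i,e}\ge0$ and $u_R$ otherwise. The discrete fluxes are
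\[
w_{i,e}=\lambda_i(s_e^{(i)})\Phi_{i,e},\qquad J_{i,e}=\rho_i(p_e^{(i)})w_{i,e}.
\]
At the two boundary interfaces all these quantities, including $K_e$, are set to zero. The unknowns $u_j^n\in\R\times[0,1]$ solve
\begin{equation}\label{eq:scheme}
\cR_{i,j}:=\phi_j\frac{m_i(u_j^n)-m_i(u_j^{n-1})}{\Delta t}+\frac{J^n_{i,j+1/2}-J^n_{i,j-1/2}}{\Delta x}-\rho_i(p_j^n)q_{i,j}^n=0,
\end{equation}
where $q^n_{i,j}$ is $q_i$ evaluated at $W_j,p_{w,j},u_j^n$.

For a sequence of meshes indexed by $k$, let $u^k=(p^k,s^k)$ be equal to $u_j^n$ on $(t^{n-1},t^n)\times C_j$. A diagonal cuts this rectangle into a triangle $\triangle^+$, which has the sides $t=t^n$ and $x=j\Delta x$, and a triangle $\triangle^-$. We put $\xi^k=\xi^n_{j\pm1/2}$ on $\triangle^\pm$.

\begin{thm}\label{thm:main}
Assume \ref{H1}--\ref{H4}. The scheme \eqref{eq:scheme} has a solution for all $\Delta x$ and $\Delta t$. Every sequence of such solutions with $\Delta x,\Delta t\to0$ has a subsequence such that, for all $T>0$,
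\[
p^k\to p\ \text{ in }L^1(\Omega_T),\qquad \xi^k\to-K\p_xp\ \text{ in }L^2(\Omega_T),\qquad s^k\overset*\rightharpoonup s\ \text{ in }L^\infty(\Omega_T),
\]
where $(p,s)$ is a global weak solution of \eqref{eq:system}. In particular, a global weak solution exists.
\end{thm}

The next statement involves the entropy pairs $(U_\chi,Q_\chi)$ of Section~\ref{sec:family}.

\begin{thm}\label{thm:entropy}
In Theorem~\ref{thm:main}, $s^k\to s$ locally in measure on the set of points $(t,x)$ where $F_{v(t,x),\delta(t,x)}$ is affine on no nontrivial interval. If the complement of this set is null, then for every nonnegative $\chi\in C([0,1])$,
\begin{equation}\label{eq:entropy}
\p_t\big(\phi U_\chi\big)+\p_xQ_\chi\le C\|\chi\|_\infty\big(1+|p|+|\p_xp|^2+|\p_x(gK)|\big)\quad\text{in }\mathcal D'((0,\infty)\times\Omega).
\end{equation}
\end{thm}

Where $gK$ is smooth, the right-hand side of \eqref{eq:entropy} gives no mass to curves. For a piecewise smooth solution, \eqref{eq:entropy} therefore imposes Oleinik's condition for the flux $F_{v,\delta}$ at each shock. The complement in the theorem is empty, for instance, for $\lambda_1=k_1s^{a_1}$ and $\lambda_2=k_2(1-s)^{a_2}$ with $a_1,a_2>1$, when $g\ne0$ and $\rho_1>\rho_2$.

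\begin{corollary}\label{cor:nogravity}
Let $g=0$, and let $[p_-,p_+]$ contain the values of $p_0$ and $p_w$. Replace the first sentence of \ref{H3} by $\rho_i\in C^1([p_-,p_+];(0,\infty))$. Then there is a global weak solution with $p_-\le p\le p_+$. This covers ideal gases and exponential density laws.
\end{corollary}

Section~\ref{sec:structure} constructs the entropies. Sections~\ref{sec:admissible}--\ref{sec:fluxes} prove a compactness theorem for any approximation which respects them, and Sections~\ref{sec:scheme} and~\ref{sec:strong} apply it to the scheme. We do not address uniqueness, higher dimensions, or mobilities that violate~\ref{H4}. The latter include laws in which the mobility of one phase varies on a range where the other phase is immobile.

Throughout, $c$ and $C$ are positive constants depending on the data and, in global estimates, on $T$. They never depend on the mesh.

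\section{Structure of $p$ and $s$}\label{sec:structure}

\subsection{The energy and first estimates}

For $r\in\R$ and $m\in[0,\infty)^2$ let
\[
\zeta(r,m)=\frac{m_1}{\rho_1(r)}+\frac{m_2}{\rho_2(r)}-1 .
\]
This is the excess volume that the masses $m$ would occupy at pressure $r$. Consider two states $u=(p,s)$ and $u'=(p',s')$, with masses $m$ and $m'$. The function $\zeta(\cdot,m')$ is nonincreasing, vanishes at $p'$, and is bounded and Lipschitz uniformly in $u'$. Hence
\[
\cB(u,u'):=\int_p^{p'}\zeta(r,m')\dd r\ge0 .
\]

\begin{lemma}\label{lem:energy}
We have $0\le E(u)\le C|p|$, and
\begin{equation}\label{eq:bregman}
\sum_iG_i(p)(m_i-m_i')=E(u)-E(u')+\cB(u,u'),\qquad \zeta(p,m')^2\le C\,\cB(u,u').
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $r\mapsto\sum_iG_i(r)m_i'-r$ is $\zeta(r,m')$. Integrating from $0$ to $p'$ gives the bounds on $E(u')$, and integrating from $p$ to $p'$ gives the identity. If $L$ is the Lipschitz constant of $\zeta(\cdot,m')$, then $\cB(u,u')\ge\zeta(p,m')^2/(2L)$, because this function keeps its sign between $p$ and $p'$ and vanishes at $p'$.
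\end{proof}

\subsection{The balance laws family}\label{sec:family}

The compressibilities $c_i=\rho_i'/\rho_i\ge0$ are bounded and integrable on $\R$, by \ref{H3}. For $\theta\in[0,1]$ define $\sigma=\sigma_\theta(r)$ and $\kappa=\kappa_\theta(r)$ by
\begin{equation}\label{eq:ode}
\begin{aligned}
\sigma'&=c_2(r)(1-\sigma)f(\sigma)-c_1(r)\sigma\big(1-f(\sigma)\big),&\sigma(0)&=\theta,\\
\kappa'&=\big[c_1(r)\big(1-f(\sigma)\big)+c_2(r)f(\sigma)\big]\kappa,&\kappa(0)&=1 .
\end{aligned}
\end{equation}
Since $f(0)=0$ and $f(1)=1$, we have $\sigma_0\equiv0$ and $\sigma_1\equiv1$, so the solutions are global. The right-hand side of the first equation has Lipschitz constant at most $C(c_1+c_2)(r)$ in $\sigma$. Gronwall's lemma then shows that $\sigma_\theta(r)$ and $\kappa_\theta(r)$ are continuous in $\theta$, and that, uniformly in $r\in\R$,
\begin{equation}\label{eq:bilip}
c\le\kappa_\theta\le C,\qquad|\sigma_\theta'|+|\kappa_\theta'|\le C,\qquad c|\theta-\tilde\theta|\le|\sigma_\theta-\sigma_{\tilde\theta}|\le C|\theta-\tilde\theta| .
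\end{equation}
In particular $\theta\mapsto\sigma_\theta(r)$ is an increasing bijection of $[0,1]$. We introduce
\[
\alpha_{1,\theta}=\frac{\kappa_\theta\,(1-f(\sigma_\theta))}{\rho_1},\qquad
\alpha_{2,\theta}=-\frac{\kappa_\theta\,f(\sigma_\theta)}{\rho_2},\qquad
\beta_\theta=\kappa_\theta\,(f(\sigma_\theta)-\sigma_\theta),
\]
and the affine function of the masses
\begin{equation}\label{eq:ell}
\ell_\theta(r,m)=\sum_i\alpha_{i,\theta}(r)m_i+\beta_\theta(r)
=\kappa_\theta(r)\Big(\frac{m_1}{\rho_1(r)}-\sigma_\theta(r)-f(\sigma_\theta(r))\,\zeta(r,m)\Big).
\end{equation}
At $r=p$ and $m=m(u)$ it takes the value
\[
V_\theta(u):=\ell_\theta(p,m(u))=\kappa_\theta(p)\big(s-\sigma_\theta(p)\big).
\]
The equations \eqref{eq:ode} are chosen so that the following lemma holds.

\begin{lemma}\label{lem:key}
There are functions $\Gamma_\theta$ with $\|\Gamma_\theta\|_{L^\infty(\R)}\le C$ such that
\[
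\rho_1\alpha_{1,\theta}'=\rho_2\alpha_{2,\theta}'=-\beta_\theta'=\Gamma_\theta\quad\text{a.e.}
\]
Consequently, for any two states,
\begin{equation}\label{eq:key}
|\ell_\theta(p,m')-V_\theta(u')|\le C\,\cB(u,u').
\end{equation}
\end{lemma}

\begin{proof}
We drop $\theta$ and write $\hat f=f\circ\sigma$, a uniformly Lipschitz function of $r$. From \eqref{eq:ode},
\[
\frac{\kappa'}\kappa-c_1=(c_2-c_1)\hat f,\qquad\frac{\kappa'}\kappa-c_2=(c_1-c_2)(1-\hat f),\qquad
\frac{\kappa'}\kappa(\hat f-\sigma)-\sigma'=(c_1-c_2)\hat f(1-\hat f).
\]
These three identities show in turn that $\rho_1\alpha_1'$, $\rho_2\alpha_2'$ and $-\beta'$ are equal to
\[
\Gamma=\kappa\big[(c_2-c_1)\hat f(1-\hat f)-\hat f'\big].
\]
Hence $\p_r\ell(r,m')=\Gamma(r)\zeta(r,m')$. We integrate from $p$ to $p'$, where $\zeta(\cdot,m')$ has one sign, and obtain \eqref{eq:key}.
\end{proof}

\begin{remark}
For a smooth solution with $g=W=0$, the lemma gives formally
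\[
\phi\,\p_tV_\theta+\p_x\big[\kappa_\theta(p)\,v\,\big(f(s)-f(\sigma_\theta(p))\big)\big]=\Gamma_\theta(p)\,v\,\p_xp .
\]
The production is quadratic in $\p_xp$. The density and the flux both vanish on the curve $s=\sigma_\theta(p)$, so the positive part of $V_\theta$ obeys a law of the same type. These positive parts replace the entropies of Kruzhkov~\cite{Kru}. Comparing with non-constant states is reminiscent of the adapted entropies of Audusse and Perthame~\cite{AP}.
\end{remark}

We average over $\theta$. For $\chi\in C([0,1])$ set
\begin{align*}
U_\chi(u)&=\int_0^1\chi(\theta)\,V_\theta(u)_+\dd\theta,\\
A_i(u)&=\int_0^1\chi(\theta)\,\one_{s>\sigma_\theta(p)}\,\alpha_{i,\theta}(p)\dd\theta,\qquad
H(u)=\int_0^1\chi(\theta)\,\one_{s>\sigma_\theta(p)}\,\kappa_\theta(p)\,h(\sigma_\theta(p))\dd\theta .
\end{align*}
By \eqref{eq:bilip}, the set of $\theta$ for which the indicator differs at two states $u$ and $u'$ has measure at most $C|u-u'|$. Thus $U_\chi$, $A_i$ and $H$ are bounded and Lipschitz on $\R\times[0,1]$, with constants $C\|\chi\|_\infty$. For arbitrary numbers $w_1,w_2,\delta$ we define
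\begin{equation}\label{eq:Q}
\begin{aligned}
\cQ_\chi(u;w_1,w_2,\delta)&=\sum_i\rho_i(p)A_i(u)w_i-\delta H(u)\\
&=\int_0^1\chi(\theta)\,\kappa_\theta(p)\,\one_{s>\sigma_\theta(p)}\big(w_1-F_{w_1+w_2,\delta}(\sigma_\theta(p))\big)\dd\theta .
\end{aligned}
\end{equation}
When $w_1,w_2,\delta$ are the functions of $(x,u,\xi)$ given by \eqref{eq:vars}, we call this quantity $Q_\chi$.

\subsection{The condition on the mobilities}

Taking $(v,\delta)=(1,0)$ in \ref{H4} shows that
\begin{equation}\label{eq:flat}
\lambda_1\text{ is constant on the interval }\{\lambda_2=0\},\qquad\lambda_2\text{ is constant on the interval }\{\lambda_1=0\}.
\end{equation}
For the usual laws nothing more is needed.

\begin{proposition}\label{prop:examples}
Assume \ref{H2}. Let $0\le s_*<s^*\le1$, and suppose that both mobilities are constant on $[0,s_*]$ and on $[s^*,1]$, and positive on $(s_*,s^*)$. Then \ref{H4} holds in each of the following cases.
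\begin{enumerate}[label=(\alph*)]
\item The mobilities are real analytic on $(s_*,s^*)$, and $\lambda_1'(s_*+)=0$ or $\lambda_2'(s^*-)=0$. In this case $F_{v,\delta}$ is affine on a subinterval of $(s_*,s^*)$ only if $v=\delta=0$.
\item The mobilities are piecewise affine.
\end{enumerate}
\end{proposition}

\begin{proof}
We omit the indices $v,\delta$. The function $\Xi$ is continuous, and constant on the two outer intervals. So it suffices to consider an interval inside $(s_*,s^*)$, and in case (b) inside one affine piece. We have
\[
F=\lambda_1\Xi,\qquad v-F=\lambda_2(\Xi-\delta).
\]

(a) By analyticity $F$ is affine on $[s_*,s^*]$. If $\lambda_1'(s_*+)=0$, then $F$ and its slope vanish at $s_*$. Hence $\Xi=0$, that is, $v+\delta\lambda_2=0$ on $[s_*,s^*]$, and so $v=\delta=0$. The other case is symmetric.

(b) Extend $\lambda_1,\lambda_2,F$ from the interval as affine functions. Then $\Xi=F/\lambda_1=\delta+(v-F)/\lambda_2$ as rational functions. If $\Xi$ is not constant, one of the mobilities is not constant, say $\lambda_1$. Then $F/\lambda_1$ has a pole at the zero of $\lambda_1$, which lies to the left of the interval. But $\lambda_2>0$ there, a contradiction. The argument for $\lambda_2$ is the same.
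\end{proof}

With $S=(s-s_*)/(s^*-s_*)$, this covers the Corey laws $\lambda_1=k_1S^{a_1}$, $\lambda_2=k_2(1-S)^{a_2}$ for all $a_1,a_2\ge1$. It also covers the Brooks--Corey laws $\lambda_1=k_1S^{3+a}$, $\lambda_2=k_2(1-S)^2(1-S^{1+a})$ for all $a>0$.

\section{Admissible approximations and a first reduction}\label{sec:admissible}

\subsection{Admissible sequences}

From now on $\xi$ is treated as an independent variable. The quantities $m_i,w_i,v,\delta,q_i,U_\chi,Q_\chi$ are functions of $(x,p,s,\xi)$ through \eqref{eq:vars}, and a superscript $k$ means evaluation at $(x,p^k,s^k,\xi^k)$. As in~\cite{Elbar}, we first isolate the properties of an approximation that the compactness argument uses.

\begin{definition}\label{def:admissible}
A sequence $(p^k,s^k,\xi^k):(0,\infty)\times\Omega\to\R\times[0,1]\times\R$ is \emph{admissible} if the following properties hold for every $T>0$.
\begin{enumerate}[label=(A\arabic*)]
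\item\label{A1} \emph{Bounds.} The functions $p^k$ and $\xi^k$ are bounded in $L^2(\Omega_T)$, the derivatives $\p_xp^k$ are bounded as measures on $\Omega_T$, and $\p_xp^k+\xi^k/K\to0$ in distributions.
\item\label{A2} \emph{Consistency.} For each test function, the left-hand side of \eqref{eq:weak}, evaluated on the sequence, tends to zero.
\item\label{A3} \emph{Balance laws.} For $i=1,2$ and every $\chi\in C([0,1])$, the sequences
\[
\p_t(\phi m_i^k)+\p_x\big(\rho_i(p^k)w_i^k\big),\qquad\p_t(\phi U_\chi^k)+\p_xQ_\chi^k
\]
are precompact in $W^{-1,1}(\Omega_T)$.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:compact}
Assume \ref{H1}--\ref{H4}. If $(p^k,s^k,\xi^k)$ is admissible, then a subsequence of $(p^k,s^k)$ converges weakly in every $L^2(\Omega_T)$ to a global weak solution.
\end{thm}

Fix an admissible sequence. After a diagonal extraction it generates a Young measure $\nu=\nu_{t,x}$ in the variables $(p,s,\xi)$. We write $\bar p=\av p$, $\bar s=\av s$, $\bar u=(\bar p,\bar s)$, and likewise $\bar\xi$, $\bar v$, $\bar m_i$. By \ref{A1}, $\bar p\in L^2(0,T;H^1(\Omega))$ and $\bar\xi=-K\p_x\bar p$.

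Let $Z=\emptyset$ if $\rho_1$ is strictly increasing, and $Z=\{\bar s=1\}$ if $\rho_1$ is constant. Thus $Z$ is the region filled by an incompressible phase. At points of $Z$ we have $s=1$ $\nu$-a.e.

\begin{proposition}\label{prop:pressure}
For a.e.\ $(t,x)\notin Z$ we have $p=\bar p$ $\nu$-a.e.
\end{proposition}

\begin{proof}
Let $\psi$ be bounded and Lipschitz. By \ref{A1}, $\p_x\psi(p^k)$ is bounded in the space of measures. Lemma~\ref{lem:divcurl}, applied to $(\phi m_i^k,\rho_i(p^k)w_i^k)$ and $(0,\psi(p^k))$, gives $\av{m_i\psi(p)}=\bar m_i\av{\psi(p)}$. We use this with $\psi/\rho_i$ in place of $\psi$ and sum over $i$. Since $\sum_im_i/\rho_i(p)=1$, we find
\[
\av{\psi(p)\,\zeta(p,\bar m)}=0 .
\]
Letting $\psi$ run through a countable dense subset of $C_0(\R)$, we get $\zeta(p,\bar m)=0$ $\nu$-a.e., at almost every point. Outside $Z$ the function $\zeta(\cdot,\bar m)$ is strictly decreasing, so it has only one zero.
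\end{proof}

\subsection{The first div--curl identity}

At a point outside $Z$, the quantities $\rho_i(p)$, $\gamma_i$ and $\delta$ are now constant under $\nu$. For $a\in[0,1]$ let
\[
\eta_a=(s-a)_+,\qquad\Psi_a=\one_{s>a}\big(F_{v,\delta}(s)-F_{v,\delta}(a)\big).
\]
We write $\Cov(X,Y)=\av{XY}-\av X\av Y$.

\begin{proposition}\label{prop:first}
For a.e.\ $(t,x)\notin Z$, all $a,a'\in[0,1]$ and all $\varphi\in C([0,1])$,
\begin{align}
\av{\varphi(s)\,v}&=\av{\varphi(s)}\,\bar v,\label{eq:first}\\
\Cov(\eta_a,\Psi_{a'})&=\Cov(\eta_{a'},\Psi_a).\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:divcurl} and \ref{A3}, and after division by $\phi$, the relation
\begin{equation}\label{eq:comm}
\Cov(U,Q')=\Cov(U',Q)
\end{equation}
holds a.e.\ whenever $(U,Q)$ and $(U',Q')$ are taken among the pairs $(m_i,\rho_iw_i)$ and $(U_\chi,Q_\chi)$. Using monomials for $\chi$, and then linearity and density, we can choose the exceptional set independent of $\chi$.

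Fix a good point outside $Z$. The relation is bilinear in the two pairs, so it also holds with
\[
(1,v)=\sum_i\rho_i(\bar p)^{-1}(m_i,\rho_iw_i).
\]
By \eqref{eq:fractional} and \eqref{eq:Q}, we have $\nu$-a.e.
\[
(U_\chi,Q_\chi)=\int_0^1\chi(\theta)\,\kappa_\theta(\bar p)\,\big(\eta_{\sigma_\theta(\bar p)},\Psi_{\sigma_\theta(\bar p)}\big)\dd\theta .
\]
The pair $(\eta_a,\Psi_a)$ is continuous in $a$ and bounded by $C(1+|v|)$. Letting $\chi$ tend to a Dirac mass, one argument at a time, we see that \eqref{eq:comm} holds for the pairs $(\eta_a,\Psi_a)$ as well. This gives \eqref{eq:second}.

The choice of $(1,v)$ and $(\eta_a,\Psi_a)$ gives $\Cov(\eta_a,v)=0$. Linear combinations of $1$ and the functions $\eta_a$ are dense in $C([0,1])$, and \eqref{eq:first} follows.
\end{proof}

\section{Collapse of the Young measure}

Identity \eqref{eq:first} lets us replace $v$ by its mean. What remains is the commutation relation of a scalar conservation law, which we solve by a classical argument with disjointly supported entropies; compare~\cite{Tartar,Serre}.

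\begin{thm}\label{thm:collapse}
Let $[s_-,s_+]$ be the convex hull of the support of the $s$-marginal of $\nu_{t,x}$. For a.e.\ $(t,x)\notin Z$, the function $F=F_{\bar v,\delta}$ is affine on $[s_-,s_+]$.
\end{thm}

\begin{proof}
Assume $s_-<s_+$. The function $\Psi_a$ is affine in $v$, with coefficients continuous in $s$. By \eqref{eq:first}, identity \eqref{eq:second} therefore remains true with $\Psi_a$ replaced by
\[
\Psi_a^+=\one_{s>a}\big(F(s)-F(a)\big).
\]
Let $\eta_a^-=(a-s)_+$ and $\Psi_a^-=\one_{s<a}(F(a)-F(s))$. Then
\begin{equation}\label{eq:diff}
\eta_a-\eta_a^-=s-a,\qquad\Psi_a^+-\Psi_a^-=F(s)-F(a).
\end{equation}
Since $(\eta_0,\Psi_0^+)=(s,F(s))$ and covariances ignore constants, we deduce
\[
\Cov(\eta_a,\Psi_{a'}^-)=\Cov(\eta_{a'}^-,\Psi_a^+).
\]
For $s_-<a'\le a<s_+$ the products $\eta_a\Psi_{a'}^-$ and $\eta_{a'}^-\Psi_a^+$ vanish identically, while $\av{\eta_a}$ and $\av{\eta_{a'}^-}$ are positive. Hence
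\[
\frac{\av{\Psi_a^+}}{\av{\eta_a}}=\frac{\av{\Psi_{a'}^-}}{\av{\eta_{a'}^-}}\qquad\text{whenever }s_-<a'\le a<s_+ .
\]
It follows that both ratios are equal to one constant $c_0$ on $(s_-,s_+)$. Averaging \eqref{eq:diff} then gives $\av F-F(a)=c_0(\bar s-a)$ for all $a\in(s_-,s_+)$.
\end{proof}

\section{Identification of the fluxes}\label{sec:fluxes}

\begin{lemma}\label{lem:fluxes}
Almost everywhere, the averages $\av{m_i}$, $\av{\rho_iw_i}$, $\av{\rho_iq_i}$, $\av v$ and $\av E$ equal the values of the same functions at $(x,\bar u,\bar\xi)$. Moreover,
\begin{equation}\label{eq:fluct}
v-\bar v=\Lambda(s)(\xi-\bar\xi)\qquad\nu\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Consider first a point outside $Z$. There $p=\bar p$, and $m_i$, $\rho_iq_i$ and $E$ are affine in $s$, so their averages are as stated. By Theorem~\ref{thm:collapse} and \ref{H4}, $F_{\bar v,\delta}$ is affine and $\Xi_{\bar v,\delta}$ is constant on $[s_-,s_+]$, an interval which contains $\bar s$. Using \eqref{eq:fractional} and \eqref{eq:first},
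\[
\bar\xi+\gamma_1=\av{\Xi_{\bar v,\delta}(s)}=\Xi_{\bar v,\delta}(\bar s),\qquad
\av{w_1}=\av{F_{\bar v,\delta}(s)}=F_{\bar v,\delta}(\bar s)=\lambda_1(\bar s)(\bar\xi+\gamma_1).
\]
The first relation says that $\bar v=\sum_i\lambda_i(\bar s)(\bar\xi+\gamma_i)$. Subtracting the second gives $\av{w_2}=\lambda_2(\bar s)(\bar\xi+\gamma_2)$. Finally, $\nu$-a.e.,
\[
\xi+\gamma_1=\Xi_{\bar v,\delta}(s)+\frac{v-\bar v}{\Lambda(s)}=\bar\xi+\gamma_1+\frac{v-\bar v}{\Lambda(s)},
\]
which is \eqref{eq:fluct}.

At a point of $Z$ we have $s=1$, $b_1=1$, and $\rho_1$ is constant. Hence $m_2=w_2=q_2=E=0$, while
\[
m_1=\rho_1,\qquad v=w_1=\Lambda(1)(\xi+gK\rho_1),\qquad q_1=W(p_w-p).
\]
All of these are affine in $(p,\xi)$, and the claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Each integrand in \eqref{eq:weak} grows at most linearly in $(p,\xi)$. By \ref{A2}, the identity \eqref{eq:weak} holds for the averages. Lemma~\ref{lem:fluxes} and $\bar\xi=-K\p_x\bar p$ show that $\bar u$ is a global weak solution.
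\end{proof}

\section{The upstream scheme is admissible}\label{sec:scheme}

For a family $a$ indexed by the time steps and by the cells or the interfaces, we write
\[
\|a\|=\sum_{n\ge1,\ t^{n-1}<T}\ \sum\Delta t\,\Delta x\,|a^n| .
\]
Within one time step we drop the index $n$, mark the values at step $n-1$ with a prime, and put $\cB_j=\cB(u_j,u_j')$.

\subsection{Solvability and energy estimate}

Testing with $G_i(p)$, as in~\cite{GS,SS}, and using \eqref{eq:bregman}, we obtain for arbitrary states $u_j$
\begin{equation}\label{eq:denergy}
\sum_{i,j}G_i(p_j)\cR_{i,j}=\sum_j\phi_j\frac{E(u_j)-E(u_j')+\cB_j}{\Delta t}+\sum_eD_e+\sum_jP_j .
\end{equation}
Here $P_j=-\sum_iG_i(p_j)\rho_i(p_j)q_{i,j}$ and, at interior interfaces,
\[
D_e=-\sum_iJ_{i,e}\frac{G_i(p_R)-G_i(p_L)}{\Delta x}=\sum_i\vartheta_{i,e}\frac{w_{i,e}\,\xi_e}{K_e}.
\]
We set $D_e=0$ at the boundary. By the mean value theorem, $\vartheta_{i,e}$ is a quotient of two values of $\rho_i$ taken between $p_L$ and $p_R$. So $c\le\vartheta_{i,e}\le C$ and $|\vartheta_{i,e}-1|\le C\Delta x|\xi_e|$. We claim that
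\begin{equation}\label{eq:coercive}
D_e\ge c\,\xi_e^2-C,\qquad P_j\ge c\,W_jp_j^2-C .
\end{equation}
If $|\xi_e|>2\max_i|\gamma_{i,e}|$, both $\Phi_{i,e}$ have the sign of $\xi_e$ and modulus at least $|\xi_e|/2$. The two phases then have the same upstream cell, and $\Lambda\ge c$ gives the first bound. Otherwise $\xi_e$ is bounded and there is nothing to prove. For the second bound, note that $q_i=W\hat s_i(p_w-p)$ with $\hat s_i\ge0$ and $\hat s_1+\hat s_2=1$, and that $c\le\rho_i(p)G_i(p)/p\le C$.

\begin{proposition}\label{prop:solve}
The scheme has a solution, and every solution satisfies
\begin{equation}\label{eq:apriori}
\|\xi^2\|+\|p^2\|+\Delta t^{-1}\|\cB\|\le C .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Existence.} Suppose that the states $u_j'$ have been constructed. The residuals $\cR_{i,j}$ are continuous functions of $(p,s)\in\R^N\times[0,1]^N$. We first check that \eqref{eq:denergy} tends to $+\infty$ as $|p|\to\infty$, uniformly in $s$. By \eqref{eq:coercive} it controls the differences $p_{j+1}-p_j$, so it is enough to control one value $p_j$. If $W\not\equiv0$, a term $P_j$ does this. If $W\equiv0$, the scheme conserves both masses. By \ref{H3} there is then a cell in which $\zeta(\cdot,m_j')$ is strictly decreasing, and in that cell $\cB_j\to\infty$ as $|p_j|\to\infty$.

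Choose $M$ such that \eqref{eq:denergy} is positive for $|p|=M$, and set
\[
X_j=\sum_i\frac{G_i(p_j)}{p_j}\cR_{i,j},\qquad Y_j=\cR_{1,j}-\cR_{2,j}.
\]
The weights $G_i(p)/p$ extend to positive continuous functions. Let $\Pi$ be the projection onto $\{|p|\le M\}\times[0,1]^N$. By Brouwer's theorem, $(p,s)\mapsto\Pi(p-X,s-Y)$ has a fixed point. At this point $X\cdot(\tilde p-p)\ge0$ for all $|\tilde p|\le M$, and $Y_j(\tilde s-s_j)\ge0$ for all $\tilde s\in[0,1]$. Taking $\tilde p=0$ gives $X\cdot p\le0$. Hence $|p|<M$, and so $X=0$.

If $0<s_j<1$, then $Y_j=0$ and both residuals vanish. If $s_j=0$, then $Y_j\ge0$. In that case phase $1$ has no mass in the cell, no outflow and a nonnegative source, so $\cR_{1,j}\le0$. Thus $\cR_{2,j}\le\cR_{1,j}\le0$, and $X_j=0$ forces both residuals to vanish. The case $s_j=1$ is symmetric.

\emph{Estimates.} Summing \eqref{eq:denergy} over $n$ and using \eqref{eq:coercive} and $E\ge0$, we bound $\|\xi^2\|$, $\|Wp^2\|$ and $\|\cB\|/\Delta t$. Moreover,
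\[
\max_jp_j^n-\min_jp_j^n\le C\Big(\sum_e\Delta x\,(\xi_e^n)^2\Big)^{1/2}.
\]
If $W\not\equiv0$, this bounds $\|p^2\|$. If $W\equiv0$, the function $r\mapsto\sum_j\phi_j\zeta(r,m(u_j^n))$ is independent of $n$ and strictly decreasing. Its zero lies between $\min_jp_j^n$ and $\max_jp_j^n$ for every $n\ge0$. Taking $n=0$ shows that this zero has modulus at most $\|p_0\|_\infty$, and the bound on $\|p^2\|$ follows again.
\end{proof}

\subsection{The discrete balance laws}

At an interior interface, let $I_e$ be the interval with endpoints $s_L$ and $s_R$, and let $v_e=w_{1,e}+w_{2,e}$. Since $h=(1-f)\lambda_1=f\lambda_2$ and $\delta_e=\Phi_{1,e}-\Phi_{2,e}$,
\[
w_{1,e}-F_{v_e,\delta_e}(r)=\big(1-f(r)\big)\big(\lambda_1(s_e^{(1)})-\lambda_1(r)\big)\Phi_{1,e}-f(r)\big(\lambda_2(s_e^{(2)})-\lambda_2(r)\big)\Phi_{2,e}.
\]
For $r\in I_e$, the upstream choice and the monotonicity of the mobilities give both terms the sign of $s_L-s_R$. Therefore
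\begin{equation}\label{eq:Eflux}
w_{1,e}-F_{v_e,\delta_e}(r)=\sgn(s_L-s_R)\,d_e(r),\qquad r\in I_e,
\end{equation}
where
\[
d_e(r)=\big(1-f(r)\big)\big|\lambda_1(s_e^{(1)})-\lambda_1(r)\big||\Phi_{1,e}|+f(r)\big|\lambda_2(s_e^{(2)})-\lambda_2(r)\big||\Phi_{2,e}| .
\]
This is an explicit form of the monotonicity of the upstream flux found in~\cite{BJ}.

Fix $\chi\in C([0,1])$. Write $\cQ_e(u)=\cQ_\chi(u;w_{1,e},w_{2,e},\delta_e)$, and take $Q_e=\cQ_e(u_L)$ as the numerical entropy flux. By \eqref{eq:Q} and \eqref{eq:Eflux},
\[
\cS_e^\chi:=\cQ_e(p_L,s_L)-\cQ_e(p_L,s_R)=\int_0^1\chi(\theta)\,\kappa_\theta(p_L)\,\big(\one_{I_e}d_e\big)(\sigma_\theta(p_L))\dd\theta .
\]
At the boundary we set $Q_e=\cS_e^\chi=0$. In each cell, let $y_\theta=\ell_\theta(p_j,m_j')$ and
\[
\cT_j^\chi:=\int_0^1\chi(\theta)\,\tau_\theta\dd\theta,\qquad\tau_\theta=(y_\theta)_+-\one_{s_j>\sigma_\theta(p_j)}\,y_\theta\ge0 .
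\]
Both $\cS^\chi$ and $\cT^\chi$ are nonnegative when $\chi\ge0$. Denoting by $\cS$ and $\cT$ their values for $\chi\equiv1$, we have $|\cS^\chi|\le\|\chi\|_\infty\cS$ and $|\cT^\chi|\le\|\chi\|_\infty\cT$.

\begin{proposition}\label{prop:dentropy}
Every solution of the scheme satisfies
\begin{equation}\label{eq:dentropy}
\phi_j\frac{U_\chi(u_j)-U_\chi(u_j')}{\Delta t}+\frac{Q_{j+1/2}-Q_{j-1/2}}{\Delta x}=r_j-\frac{\phi_j\cT_j^\chi}{\Delta t}-\frac{\cS^\chi_{j-1/2}}{\Delta x},
\end{equation}
where
\begin{equation}\label{eq:r}
|r_j|\le C\|\chi\|_\infty\Big(1+|p_j|+\xi_{j-1/2}^2+\xi_{j+1/2}^2+\frac{\cB_j}{\Delta t}+|g|\frac{|K_{j+1/2}-K_{j-1/2}|}{\Delta x}\Big).
\end{equation}
Moreover,
\begin{equation}\label{eq:weakBV}
\|r\|\le C\|\chi\|_\infty,\qquad\|\cT\|\le C\Delta t,\qquad\|\cS\|\le C\Delta x .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\|\chi\|_\infty\le1$. Multiply \eqref{eq:scheme} by $A_i(u_j)$ and sum over $i$. The sources contribute $O(1+|p_j|)$.

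For the time difference, $\sum_i\alpha_{i,\theta}(p_j)(m_i(u_j)-m_i(u_j'))=V_\theta(u_j)-y_\theta$. By \eqref{eq:key},
\[
\one_{s_j>\sigma_\theta(p_j)}\big(V_\theta(u_j)-y_\theta\big)=V_\theta(u_j)_+-(y_\theta)_++\tau_\theta=V_\theta(u_j)_+-V_\theta(u_j')_++\tau_\theta+O(\cB_j).
\]
Integration against $\chi$ gives the terms with $U_\chi$ and $\cT^\chi$ in \eqref{eq:dentropy}.

For the fluxes, we use $|p_R-p_L|\le C\Delta x|\xi_e|$ and $|w_{i,e}|\le C(1+|\xi_e|)$. For $e=j\pm\frac12$,
\[
\sum_iA_i(u_j)J_{i,e}=\cQ_e(u_j)+gK_e(\rho_1-\rho_2)(p_j)H(u_j)+O\big(\Delta x(1+\xi_e^2)\big).
\]
The difference of the two middle terms is $O(|g||K_{j+1/2}-K_{j-1/2}|)$. For $e=j+\frac12$ we have $\cQ_e(u_j)=Q_e$. For $e=j-\frac12$, the Lipschitz continuity of $\rho_iA_i$ and $H$ gives
\begin{equation}\label{eq:QR}
\cQ_e(u_R)=\cQ_e(p_L,s_R)+O\big(\Delta x(1+\xi_e^2)\big)=Q_e-\cS_e^\chi+O\big(\Delta x(1+\xi_e^2)\big).
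\end{equation}
At a boundary interface all these terms vanish. This proves \eqref{eq:dentropy} and \eqref{eq:r}.

For $1<j<N$, the quantity $|g||K_{j+1/2}-K_{j-1/2}|$ is at most the variation of $gK$ on $(x_{j-1},x_{j+1})$, and for $j=1,N$ it is bounded. Together with \eqref{eq:apriori} this bounds $\|r\|$. Finally, we sum \eqref{eq:dentropy} with $\chi\equiv1$ over cells and time steps. Since $U_\chi$ is bounded, we obtain the last two estimates.
\end{proof}

The bound on $\cS$ is a weak $BV$ estimate in the sense of~\cite{EGH}. Together with the bound on $\cT$, it allows us to replace discrete quantities by their continuous counterparts.

\begin{lemma}\label{lem:small}
As $\Delta x,\Delta t\to0$,
\[
\|m(u)-m(u')\|\to0,\qquad\|U_\chi(u)-U_\chi(u')\|\to0,\qquad\big\|\big(\lambda_i(s_L)-\lambda_i(s_R)\big)\Phi_{i}\big\|\to0 .
\]
\end{lemma}

\begin{proof}
Fix a cell and drop its index. Let $\tilde s=m_1'/\rho_1(p)$ and $\zeta=\zeta(p,m')$, so that $0\le\tilde s\le1+\zeta$ and
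\[
m_1-m_1'=\rho_1(p)(s-\tilde s),\qquad m_2-m_2'=\rho_2(p)(\tilde s-s-\zeta).
\]
With $a=\sigma_\theta(p)$, formula \eqref{eq:ell} reads $y_\theta=\kappa_\theta(p)(\tilde s-a-f(a)\zeta)$. If $\tilde s+|\zeta|<a<s$, then $\tau_\theta\ge c(a-\tilde s-|\zeta|)$. If $s<a<\tilde s-|\zeta|$, then $\tau_\theta\ge c(\tilde s-|\zeta|-a)$. Both ranges of $a$ lie in $[0,1]$. By \eqref{eq:bilip} it follows that $\cT\ge c\,(|s-\tilde s|-|\zeta|)_+^2$. With \eqref{eq:bregman} and \eqref{eq:key} we obtain
\[
|m-m'|^2\le C(\cT+\cB),\qquad|V_\theta(u)-V_\theta(u')|\le C\big(|m-m'|+\cB\big).
\]
The first two limits now follow from \eqref{eq:apriori} and \eqref{eq:weakBV}.

For the third, let $f_1=1-f$ and $f_2=f$, and consider the continuous function
\[
\mathcal I_i(a,a')=\Big|\int_a^{a'}f_i(r)\,|\lambda_i(a)-\lambda_i(r)|\dd r\Big|,\qquad a,a'\in[0,1].
\]
If $\mathcal I_i(a,a')=0$, then $\lambda_i$ is constant on the part of the interval where $f_i>0$. By \eqref{eq:flat} it is also constant on the part where $f_i=0$. Both parts are intervals, so $\lambda_i(a)=\lambda_i(a')$ by continuity. By compactness, for each $\eps>0$ there is $C_\eps$ such that
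\[
|\lambda_i(a)-\lambda_i(a')|\le\eps+C_\eps\,\mathcal I_i(a,a').
\]
We take $a=s_e^{(i)}$ and let $a'$ be the other endpoint of $I_e$. Since $\cS_e\ge c\int_{I_e}d_e$ by \eqref{eq:bilip}, this gives
\[
|\lambda_i(s_L)-\lambda_i(s_R)|\,|\Phi_{i,e}|\le\eps|\Phi_{i,e}|+C\,C_\eps\,\cS_e .
\]
The norm of the right-hand side is at most $C\eps+C\,C_\eps\Delta x$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Verification of admissibility}

\begin{proposition}\label{prop:admissible}
If $\Delta x,\Delta t\to0$, the sequence $(p^k,s^k,\xi^k)$ given by the scheme is admissible.
\end{proposition}

\begin{proof}
We extend every interface quantity to the triangles $\triangle^\pm$ in the same way as $\xi_e$. Each interior interface then occupies a parallelogram of area $\Delta t\,\Delta x$ in each time step. The triangles attached to boundary interfaces have total area $O(\Delta x)$, and $\xi^k=0$ on them. By Lebesgue's differentiation theorem, the extensions of $K_e,\phi_j,W_j,p_{w,j},u_j^0$ converge boundedly a.e.\ to $K,\phi,W,p_w,u_0$.

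Let $\pi^k$ be the extension of $(p_R-p_L)/\Delta x$, taken to be zero at the boundary. By \eqref{eq:apriori}, the measures $\p_xp^k$ are bounded, $\p_xp^k-\pi^k\to0$ in distributions, and
\begin{equation}\label{eq:pi}
\pi^k+\xi^k/K\to0\quad\text{in }L^1(\Omega_T).
\end{equation}
This proves \ref{A1}.

Consider any discrete balance law
\[
\frac{\mathsf U_j^n-\mathsf U_j^{n-1}}{\Delta t}+\frac{\mathsf Q^n_{j+1/2}-\mathsf Q^n_{j-1/2}}{\Delta x}=\mathsf r_j^n
\]
with zero boundary fluxes. Define a field $(\hat U,\hat Q)$ by $(\mathsf U_j^n,\mathsf Q^n_{j+1/2})$ on $\triangle^+$ and by $(\mathsf U_j^{n-1},\mathsf Q^n_{j-1/2})$ on $\triangle^-$. Its normal component is continuous across the sides of the rectangles. The divergence theorem on each triangle gives, for compactly supported Lipschitz $\varphi$ on $[0,\infty)\times\overline\Omega$,
\begin{equation}\label{eq:triangles}
\iint\big(\hat U\p_t\varphi+\hat Q\p_x\varphi\big)+\int_\Omega\mathsf U^0\varphi(0,\cdot)+\sum_{n,j}\Delta t\,\Delta x\,\mathsf r_j^n\,\varphi_j^n=0,
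\end{equation}
where $\varphi_j^n$ is the mean of $\varphi$ on the diagonal. In particular, the divergence of $(\hat U,\hat Q)$ is a measure of mass at most $\|\mathsf r\|$ on $\Omega_T$. We apply this to \eqref{eq:scheme} and to \eqref{eq:dentropy}. In both cases $\|\mathsf r\|\le C$, by \eqref{eq:apriori} and \eqref{eq:weakBV}.

It remains to compare these fields with those in \ref{A3}. For the densities, the differences tend to zero in $L^1(\Omega_T)$ by Lemma~\ref{lem:small}. On a triangle attached to an interior interface $e$,
\[
|w_{i,e}-w_i^k|+|\delta_e-\delta^k|\le|\lambda_i(s_L)-\lambda_i(s_R)|\,|\Phi_{i,e}|+C|K_e-K|+C\Delta x|\xi_e| ,
\]
and the right-hand side tends to zero in $L^1(\Omega_T)$. The boundary triangles are negligible. Next, $J_{i,e}-\rho_i(p^k)w_{i,e}=O(\Delta x(1+\xi_e^2))$. By \eqref{eq:QR}, $Q_e-\cQ_e(u^k)$ vanishes on $\triangle^+$ and equals $\cS_e^\chi+O(\Delta x(1+\xi_e^2))$ on $\triangle^-$. Finally, $\cQ_\chi$ is linear in $(w_1,w_2,\delta)$ with bounded coefficients. Hence the differences of the fluxes also tend to zero in $L^1(\Omega_T)$.

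Each divergence in \ref{A3} is thus a bounded measure plus the divergence of a field which tends to zero in $L^1$. This proves \ref{A3}. The discrete sources differ from $\rho_i(p^k)q_i^k$ by $o(1)$ in $L^1(\Omega_T)$, so \eqref{eq:triangles} for the mass equations gives \ref{A2}.
\end{proof}

\section{Strong convergence and proofs of the main results}\label{sec:strong}

By Proposition~\ref{prop:admissible} and Theorem~\ref{thm:compact}, a subsequence of the discrete solutions converges weakly to a weak solution $\bar u$. We keep the notation of Sections~\ref{sec:admissible}--\ref{sec:fluxes} for its Young measure.

\begin{proposition}\label{prop:strong}
For every $T>0$ we have $\xi^k\to\bar\xi$ in $L^2(\Omega_T)$ and $\|\cB\|/\Delta t\to0$. Moreover $W\av{(p-\bar p)^2}=0$ a.e.
\end{proposition}

\begin{proof}
Let $\psi(t)=(1-t/T)_+$ and $P(x,u)=-\sum_iG_i(p)\rho_i(p)q_i$. Put $\cE(t)=\int_\Omega\phi E(\bar u(t))$ and $\cE_0=\int_\Omega\phi E(u_0)$.

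\emph{Step 1: the limit does not lose energy.} We show that
\begin{equation}\label{eq:lower}
\frac1T\int_0^T\cE\dd t+\iint\psi\Big(\frac{\bar v\bar\xi}K+P(x,\bar u)\Big)\ge\cE_0 ,
\end{equation}
by the convexity argument of Alt and Luckhaus~\cite{AL}. By \eqref{eq:weak}, $\phi\bar m_i$ belongs to $H^1(0,T';H^1(\Omega)')$ for all $T'$, with initial value $\phi m_i(u_0)$. By \eqref{eq:bregman}, for $\eps>0$,
\[
\cE(t+\eps)-\cE(t)\ge\sum_i\int_\Omega\phi\,G_i(\bar p(t))\big(\bar m_i(t+\eps)-\bar m_i(t)\big).
\]
Multiply by $\psi(t)/\eps$ and integrate in time. Since $G_i(\bar p)\in L^2(0,T;H^1(\Omega))$, the equations show that the right-hand side tends to $-\iint\psi(\bar v\bar\xi/K+P(x,\bar u))$. The left-hand side equals
\[
\frac1T\int_0^T\cE-\frac1\eps\int_0^\eps\psi\,\cE+o(1).
\]
As $t\to0$ we have $\bar m(t)\overset*\rightharpoonup m(u_0)$ in $L^\infty(\Omega)$. Applying \eqref{eq:bregman} to the states $u_0$ and $\bar u(t)$ therefore gives $\cE(t)\ge\cE_0-o(1)$. This proves \eqref{eq:lower}.

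\emph{Step 2: the limit of the discrete energy identity.} Multiply \eqref{eq:denergy} by $\psi(t^n)\Delta t\,\Delta x$ and sum by parts in $n$. Let $\psi^k$, $\phi^k$, $D^k$, $P^k$, $\cB^k$ be the piecewise constant extensions of $\psi(t^n)$, $\phi_j$, $D_e$, $P_j$, $\cB_j$. Since $E(u^k)\rightharpoonup E(\bar u)$ in $L^2$ by Lemma~\ref{lem:fluxes}, we get
\begin{equation}\label{eq:upper}
\iint\psi^k\Big(D^k+P^k+\frac{\phi^k\cB^k}{\Delta t}\Big)\longrightarrow\cE_0-\frac1T\int_0^T\cE\dd t .
\end{equation}
The functions $D^k$ and $P^k$ are bounded below. By the proof of Proposition~\ref{prop:admissible}, they differ from $v^k\xi^k/K$ and $P(x,u^k)$ by terms which tend to zero in measure. Truncating from above and then removing the truncation, we find
\[
\liminf\iint\psi^kD^k\ge\iint\psi\frac{\av{v\xi}}K,\qquad\liminf\iint\psi^kP^k\ge\iint\psi\av P .
\]
Furthermore,
\[
\av{v\xi}=\bar v\bar\xi+\av{\Lambda(s)(\xi-\bar\xi)^2},\qquad\av P=P(x,\bar u)+W\av{(p-\bar p)^2}.
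\]
The first identity follows from \eqref{eq:fluct}. The second holds because outside $Z$ we have $p=\bar p$ and $P$ is affine in $s$, while on $Z$ we have $P=Wp(p-p_w)$.

\emph{Step 3: conclusion.} Comparing \eqref{eq:lower} with \eqref{eq:upper}, we see that the last terms in both identities vanish a.e.\ in $\Omega_T$, and that
\[
\iint\psi^k\frac{\cB^k}{\Delta t}\to0,\qquad\iint\psi^kD^k\to\iint\psi\frac{\bar v\bar\xi}K .
\]
Thus $\xi^k\to\bar\xi$ in measure, and $v^k\to\bar v$ in measure by \eqref{eq:fluct}. Hence $D^k\to\bar v\bar\xi/K$ in measure. By Scheff\'e's lemma this convergence holds in $L^1(\Omega_{T/2})$. By \eqref{eq:coercive}, $(\xi^k)^2$ is then equi-integrable on $\Omega_{T/2}$. Since $T$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Propositions~\ref{prop:solve}, \ref{prop:admissible} and~\ref{prop:strong} and Theorem~\ref{thm:compact}, only the strong convergence of $p^k$ remains. By Propositions~\ref{prop:pressure} and~\ref{prop:strong}, $p^k\to\bar p$ in $L^1(\mathcal G)$, where
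\[
\mathcal G=(\Omega_T\setminus Z)\cup\big((0,T)\times\{W>0\}\big).
\]
Almost every time section $\mathcal G_t$ has positive measure. This is clear if $Z=\emptyset$ or $W\not\equiv0$. Otherwise it follows from the conservation of the mass of phase $2$, which is positive.

By \eqref{eq:pi}, $\pi^k\to\p_x\bar p$ in $L^1(\Omega_T)$. The difference $p^k(t,x)-p^k(t,y)$ equals the average of $\int_y^x\pi^k$ over the time step, up to an error $C\Delta x\max_e|\xi_e^n|$. This error tends to zero in $L^2(0,T)$. Hence
\[
p^k(t,x)-p^k(t,y)\to\bar p(t,x)-\bar p(t,y)\quad\text{in }L^1((0,T)\times\Omega^2).
\]
Integrating over $y\in\mathcal G_t$ gives $\iint|\mathcal G_t|\,|p^k-\bar p|\to0$. So $p^k\to\bar p$ in measure, and in $L^1(\Omega_T)$ by \eqref{eq:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
On the set in the statement, the $s$-marginal of $\nu$ is a Dirac mass a.e. This follows from Theorem~\ref{thm:collapse} outside $Z$, and it is trivial on $Z$. If the complement is null, then $(U_\chi^k,Q_\chi^k)$ converges in $L^1(\Omega_T)$ to its value at $(x,\bar u,\bar\xi)$. Apply \eqref{eq:triangles} to \eqref{eq:dentropy}, with $\chi\ge0$ and $0\le\varphi\in C_c^\infty((0,\infty)\times\Omega)$, and discard the nonnegative terms $\cT^\chi$ and $\cS^\chi$. In the bound \eqref{eq:r}, $|p^k|$ and $(\xi^k)^2$ converge in $L^1$, and $\cB^k/\Delta t\to0$ in $L^1$. In the limit, the last term is dominated by twice the measure $|\p_x(gK)|$. This gives \eqref{eq:entropy}.
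\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nogravity}]
Extend the densities to $\R$ so that \ref{H3} holds. It suffices to show that the discrete pressures stay in $[p_-,p_+]$. Assume this at step $n-1$, and suppose that $\max_jp_j^n>p_+$ is attained in the cell $j$. Since $g=0$, we have $J_{i,j+1/2}\ge0\ge J_{i,j-1/2}$ and $q_{i,j}\le0$. Hence $m_i(u_j)\le m_i(u_j')$ for $i=1,2$, and
\[
0=\zeta(p_j,m(u_j))\le\zeta(p_j,m(u_j'))\le0 .
\]
Equality in the last inequality forces $\rho_1$ to be constant and $s_j'=1$. Equality in the first forces $m(u_j)=m(u_j')$, hence $\xi_{j\pm1/2}=0$ and $W_j=0$. The neighbouring cells are then maximum points too, so the same conclusions hold in every cell. Thus $W\equiv0$ and phase $2$ is absent at step $n-1$. This contradicts \ref{H3} and the conservation of mass. The lower bound is proved in the same way.
\end{proof}

\end{document}
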